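\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sign}{sign}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\title[Large displacements of stochastic Cahn-Hilliard fronts]{Finite and large displacements of the front for the stochastic Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cahn-Hilliard equation on the line, started from a front and driven by a conservative white noise of intensity $\epsilon^{1/2}$, cut off at distance $\epsilon^{-\beta}$, $\beta>2$. Bertini, Brassesco and Butt\`a showed that at times $\epsilon^{-\gamma}$, $\gamma<\frac23$, the rescaled position of the front converges to a Gaussian process, self-similar of order $\frac14$. They left open the scale $\epsilon^{-2}$, on which the front should travel a finite distance. We prove the convergence for all $\gamma<(12\beta+2)/7$, which includes $\gamma=2$. For an even cut-off we prove it for all $\gamma<2\beta$, and show that the limit changes at $\gamma=2\beta$. We also prove that the solution stays uniformly close to a front up to times $\exp(\epsilon^{-\nu})$, $\nu<\frac17$.
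\end{abstract}

\maketitle

\section{Introduction}

Phase separation with a conserved order parameter is commonly modelled by the Cahn-Hilliard equation. In one space dimension, and with thermal noise, it reads
\begin{equation}\label{sche}
\partial_tu=-\partial_x^2\Big(\frac12\partial_x^2u-V'(u)\Big)+\sqrt\epsilon\,\partial_x(a_\epsilon\dot W)\;,\qquad V(u)=\frac14(u^2-1)^2\;,
\end{equation}
where $\dot W$ is a space-time white noise and $a_\epsilon$ is a cut-off at distance $\epsilon^{-\beta}$. Without noise, the fronts $m_z(x)=\tanh(x-z)$ are stationary. The linearization at a front has no spectral gap, and perturbations relax only algebraically; see \cite{BKT,H,OSW} and the recent \cite{KS}.

For the non-conservative Allen-Cahn equation there is a gap, and a weak noise makes the front diffuse \cite{BDP,F,BBDP,XZZ}. Among conservative models, the motion of layers in a bounded interval is studied in \cite{ABK}, and a weakly coupled phase field system on the line in \cite{BBBP}. The work closest to ours is that of Bertini, Brassesco and Butt\`a \cite{BBB}. They proved that, for $\gamma<\frac23$, the solution of \eqref{sche} at time $\epsilon^{-\gamma}t$ is close to a front whose position is, up to a constant factor, approximately $\epsilon^{\frac12-\frac\gamma4}r(t)$. Here $r$ is a non-Markovian Gaussian process. These displacements vanish with $\epsilon$. The authors of \cite{BBB} expected a displacement of order one at times $\epsilon^{-2}$, but noted that even the survival of the front up to such times was unclear. To our knowledge, the range $\gamma<\frac23$ has not been enlarged since.

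We show that the front survives for stretched exponential times, and that the Gaussian description holds at $\gamma=2$ and beyond. If the cut-off is even, it holds until the diffusive length $\epsilon^{-\gamma/2}$ reaches $\epsilon^{-\beta}$. Since $\beta$ is arbitrary, every polynomial time scale is covered.

There are two obstacles. First, the front travels much farther than its width, so one cannot linearize around the initial datum. We work in a frame attached to the front. The motion of the frame produces errors which, after an integration by parts in time, cost only logarithms. This gives stability.

Second, the quadratic term in the equation has a mean of order $\epsilon$. Heuristically, it makes the front exchange a mass of order $\epsilon\sqrt t$ with each half-line. At $t=\epsilon^{-2}$ this is as large as the Gaussian displacement $\epsilon^{1/2}t^{1/4}$, and later it is larger. The two contributions have opposite signs, and we have to prove that they cancel, essentially up to their natural fluctuations. For this we couple the solution with its mirror image, giving both the same noise, in their respective frames, from some time on. The two copies approach each other at a polynomial rate. This bounds the time averages of observables that are odd under reflection, and those bounds in turn improve the rate. After finitely many rounds the rate is good enough.

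Several ingredients come from earlier work. Reflection symmetry and couplings modulo translations were used for the Allen-Cahn equation in \cite{BDP,BBDP}. Tracking a front by a relaxation equation follows \cite{KrS}, and stochastic moving frames are used, for instance, in \cite{HH}. The martingale decomposition in Lemma \ref{aver} is the one behind L\^e's stochastic sewing lemma \cite{L}.

\section{Notation and results}

We write $m(x)=\tanh x$, $m_z=m(\cdot-z)$, $\partial=\partial_x$, and $S_h\varphi=\varphi(\cdot+h)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ denote the $L_2(\bb R)$ pairing and the $L_p(\bb R)$ norm. Constants $C$, and those implicit in $\lesssim$, do not depend on $\epsilon$, which is always small. Weak convergence in $C(\bb R_+)$ is denoted by $\Longrightarrow$.

The assumptions are those of \cite{BBB}. We take $a_\epsilon(x)=a(\epsilon^\beta x)$, where $\beta>2$ and $a\ge0$ is smooth, supported in $[-1,1]$, with $a(0)=\|a\|_\infty=1$. Let $n\ge3$ be an integer such that
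\begin{equation}\label{asym}
|a(x)-a(-x)|\le C|x|^n\;.
\end{equation}
Since $a'(0)=0$, the choice $n=3$ is always possible.

Equation \eqref{sche}, with $u(\cdot,0)=m$, is understood in the mild sense. It has a unique bounded continuous solution, which is a function of the noise and can be continued as long as it stays bounded \cite[Proposition 3.4]{BBB}. We define the position of the front by
\begin{equation}\label{zeta}
\dot\zeta_\epsilon(t)=-\langle u(t),m'_{\zeta_\epsilon(t)}\rangle\;,\qquad\zeta_\epsilon(0)=0\;,
\end{equation}
and keep $\zeta_\epsilon$ constant after the first time at which $\|u(t)\|_\infty=2$. This is a continuous adapted process.

\begin{theorem}\label{t1}
Let $0<\nu<\frac17$ and $D>0$. There is $C$ such that the following holds for all small $\epsilon$ and all $\mc T\in[\epsilon^{-1},\exp(\epsilon^{-\nu})]$. With probability at least $1-\mc T^{-D}$, the solution $u$ exists on $[0,\mc T]$ and
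\[
\sup_{t\le\mc T}\|u(t)-m_{\zeta_\epsilon(t)}\|_\infty\le C\sqrt\epsilon\,(\log\mc T)^{\frac32}\;,\quad
\sup_{s<t\le\mc T}\frac{|\zeta_\epsilon(t)-\zeta_\epsilon(s)|}{\sqrt{t-s}}\le C\sqrt{\epsilon\log\mc T}\;.
\]
\end{theorem}

Let $r$ be the centered Gaussian process with $\bb E\,r(t)r(t')=\sqrt{t+t'}-\sqrt{t-t'}$ for $t\ge t'$, and let $p_t(y)=(8\pi t)^{-1/2}\rme^{-y^2/8t}$.

\begin{theorem}\label{t2}
For $\gamma>0$ let $X_\epsilon(t)=\epsilon^{-\frac12+\frac\gamma4}\zeta_\epsilon(\epsilon^{-\gamma}t)$.
\begin{itemize}
\item[(i)] Suppose that $\gamma<\frac{4n\beta+2}{2n+1}$, or that $a$ is even and $\gamma<2\beta$. Then
\[
X_\epsilon\Longrightarrow(8\pi)^{-\frac14}\,r\qquad\text{as }\epsilon\to0\;.
\]
In particular, for every cut-off, $\zeta_\epsilon(\epsilon^{-2}\,\cdot)\Longrightarrow(8\pi)^{-\frac14}r$.
\item[(ii)] If $a$ is even and $\gamma=2\beta$, then $X_\epsilon$ converges weakly to the centered Gaussian process with covariance
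\[
\int_0^{t\wedge t'}\!\rmd s\int\!\rmd y\;p_{t-s}(y)\,p_{t'-s}(y)\,a(y)^2\;.
\]
\end{itemize}
\end{theorem}

For $n=3$ the threshold in (i) is $(12\beta+2)/7>26/7$. The limit in (ii) has strictly smaller variance than the one in (i), so for even $a$ the convergence in (i) fails at the endpoint $\gamma=2\beta$. For an asymmetric cut-off we expect a drift to appear at the first threshold when $n$ is the exact order in \eqref{asym}; we do not prove this.

Two comments concern the comparison with \cite[Theorem 2.1]{BBB}. The constant is printed there as $(8\pi)^{1/4}$, but the covariance computed in \cite[Proposition 6.2]{BBB} gives $(8\pi)^{-1/4}$, as here. Moreover, the position used there is the center $z$ defined by $\langle u-m_z,m_z'\rangle=0$. It differs from $\zeta_\epsilon$ by at most $C\|u-m_{\zeta_\epsilon}\|_\infty$ \cite[Lemma 5.3]{BBB}. By Theorem \ref{t1}, Theorem \ref{t2} therefore holds for the center as well.

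Section \ref{s3} sets up the moving frame, and Section \ref{s4} derives the integral equation used afterwards. Theorem \ref{t1} is proved in Section \ref{s5}. Section \ref{s6} contains the coupling argument, which reduces $\zeta_\epsilon$ to a Gaussian process. That process is analyzed in Section \ref{s7}, where Theorem \ref{t2} is proved. Two technical proofs are in Appendix \ref{sA}.

\section{The equation in the frame of the front}\label{s3}

We have $V''(m)=2+q$ with $q=-3m'$. Set
\[
L_0=2-\tfrac12\partial^2\;,\qquad L=L_0+q\;,\qquad A=\partial^2L_0\;,\qquad\psi=L_0m'\;.
\]
Since $Lm'=0$, we have $\psi=-qm'$. Note that $\int m'=2$ and $\int\psi=4$. The symbol of $A$ is $-\mu(k)$, where $\mu(k)=2k^2+\frac12k^4$. We denote by $G_t$ both $\rme^{tA}$ and its convolution kernel, and we put $\rho(t)=t^{1/4}\vee t^{1/2}$.

\subsection{The process $Y$}

\begin{lemma}\label{kernel}
For each $j\ge0$, $\;|\partial^jG_t(x)|\le C_j\,\rho(t)^{-j-1}\rme^{-3|x|/\rho(t)}$.
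\end{lemma}

\begin{proof}
In $\partial^jG_t(x)=\frac1{2\pi}\int(\rmi k)^j\rme^{\rmi kx-t\mu(k)}\rmd k$, move the contour to $k=(k'\pm3\rmi)/\rho(t)$, $k'\in\bb R$, with the sign of $x$. There $\mathrm{Re}\,t\mu(k)\ge k'^2-C$, uniformly in $t$.
\end{proof}

For a space-time white noise $W$, consider the Gaussian field
\begin{equation}\label{Y}
Y(x,t)=\sqrt\epsilon\int_0^t\!\!\int\partial G_{t-s}(x-y)\,a_\epsilon(y)\,\rmd W_{y,s}\;.
\end{equation}
Let $[\varphi]=\sup_{0<|x-x'|\le1}|\varphi(x)-\varphi(x')|\,|x-x'|^{-1/5}$. The next result is proved in Appendix \ref{sA}.

\begin{proposition}\label{supY}
The field $Y$ has a version in $C(\bb R_+;C_0(\bb R))$. For each $D>0$ there is $C$ such that, for $\mc T\ge\epsilon^{-1}$, with probability at least $1-\mc T^{-D}$,
\[
\sup_{t\le\mc T}\big(\|Y(t)\|_\infty+[Y(t)]\big)\le C\sqrt{\epsilon\log\mc T}\;.
\]
\end{proposition}

\subsection{Existence and uniqueness}

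Let $\chi(v)=(v\wedge1)\vee(-1)$ and $N(v)=3m\chi(v)^2+\chi(v)^3$. Given a white noise $\mc W$ with filtration $\mf F_t$, consider the system
\begin{equation}\label{frame}
\begin{cases}
\partial_tv=Av+\partial^2\big(qv+N(v)\big)+\dot\zeta\,(m'+\partial v)+\sqrt\epsilon\,\partial\big(a_\epsilon(\cdot+\zeta)\dot{\mc W}\big)\;,\\
\dot\zeta=-\chi(\langle v,m'\rangle)\;,\qquad v(0)=0\;,\quad\zeta(0)=0\;.
\end{cases}
\end{equation}
For $s\le t$ we use throughout the abbreviations
\[
h=t-s\;,\qquad\Delta=\zeta(t)-\zeta(s)\;.
\]

\begin{proposition}\label{exist}
System \eqref{frame} has a unique adapted mild solution with continuous paths in $L_2(\bb R)\times\bb R$. It is global, and it is a measurable function of $\mc W$. Define a white noise $W$ by $\int\varphi\,\rmd W=\int\varphi(y+\zeta(s),s)\,\rmd\mc W_{y,s}$, and let $Y$ be given by \eqref{Y}. Then $v\in C(\bb R_+;C_0(\bb R))$ and
\begin{equation}\label{mild}
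v(t)=S_{\zeta(t)}Y(t)+\int_0^t\!\rmd s\;S_\Delta G_h\big[\partial^2\big(qv(s)+N(v(s))\big)+\dot\zeta(s)m'\big]\;.
\end{equation}
As long as $\|v\|_\infty\le\frac12$, the function $u=S_{-\zeta}(m+v)$ is the solution of \eqref{sche} with noise $W$, and $\zeta=\zeta_\epsilon$.
\end{proposition}

\begin{proof}
On bounded time intervals, $\partial^jG_t$ has norm at most $Ct^{-j/4}$ on $L_2$. The operator $\varphi\mapsto\partial G_t(b\varphi)$ has Hilbert-Schmidt norm at most $Ct^{-3/8}\|b\|_2$. The maps $v\mapsto qv+N(v)$ and $\zeta\mapsto a_\epsilon(\cdot+\zeta)$ are Lipschitz with values in $L_2$, and $v\mapsto\chi(\langle v,m'\rangle)v$ is locally Lipschitz with linear growth. Hence Picard iteration and localization, as in \cite[Chapter 7]{DZ}, give the first two assertions.

By L\'evy's characterization, $W$ is a white noise. Test \eqref{frame} against $S_{\zeta(s)}G_{t-s}\varphi$, with $\varphi\in C_c^\infty$. Since $\zeta$ is adapted and $C^1$, the product rule applies and the term $\dot\zeta\partial v$ cancels. This gives \eqref{mild}. Continuity in $C_0$ follows from \eqref{mild}, Proposition \ref{supY} and the bound $\|\partial^2G_t\|_2\lesssim t^{-5/8}$.

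If $\|v\|_\infty\le\frac12$, both truncations are inactive. Then $u$ solves \eqref{sche} in the sense of distributions, which for bounded continuous functions is equivalent to the mild sense. Finally, $\langle u,m'_\zeta\rangle=\langle v,m'\rangle$, so $\zeta$ solves \eqref{zeta}.
\end{proof}

The theorems concern only the law of $(u,\zeta_\epsilon)$, so from now on we work with \eqref{frame}. Note that
\begin{equation}\label{Ymov}
Y(x,t)=\sqrt\epsilon\int_0^t\!\!\int\partial G_h(x-\zeta(s)-y)\,a_\epsilon(y+\zeta(s))\,\rmd\mc W_{y,s}\;.
\end{equation}
We denote by $Y^0$ the field \eqref{Y} with $\mc W$ in place of $W$.

\section{An integral equation for the remainder}\label{s4}

Let $\mc B\varphi=\partial^2(q\varphi)-\langle\varphi,m'\rangle m'$. Define $f=Y^0+F$ and $F=F_0+F_1+F_2+F_3$, where
\begin{align*}
F_0(t)&=S_{\zeta(t)}Y(t)-Y^0(t)\;,&F_1(t)&=\int_0^t\!\rmd s\;S_\Delta\partial^2G_hN(v(s))\;,\\
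F_2(t)&=\int_0^t\!\rmd s\,(S_\Delta-1)\partial^2G_h(qv(s))\;,&F_3(t)&=\int_0^t\!\rmd s\;\dot\zeta(s)(S_\Delta-1)G_hm'\;.
\end{align*}
As long as $\|v\|_\infty\le\frac12$, equation \eqref{mild} and the equation for $\zeta$ become
\begin{equation}\label{volt}
v(t)=f(t)+\int_0^t\!\rmd s\;G_{t-s}\mc Bv(s)\;,\qquad\zeta(t)=-\int_0^t\!\rmd s\,\langle v(s),m'\rangle\;.
\end{equation}

Let $\mc X$ be the space of continuous functions with $\|\varphi\|_*=\sup_x\rme^{-|x|}|\varphi(x)|<\infty$. Set $\mc R\varphi(x)=-\varphi(-x)$ and $\kappa_0(t)=t^{-7/8}\wedge t^{-1}$. The following deterministic result is proved in Appendix \ref{sA}.

\begin{proposition}\label{lin}
There are operators $K(t)\colon\mc X\to C_b^1(\bb R)$ and functionals $J(t)\in\mc X^*$, smooth in $t>0$, such that every bounded continuous solution of \eqref{volt} satisfies
\begin{equation}\label{rep}
v(t)=f(t)+\int_0^t\!\rmd s\;K(t-s)f(s)\;,\qquad\zeta(t)=\int_0^t\!\rmd s\;J(t-s)f(s)\;.
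\end{equation}
Moreover, $J(t)\mc R=-J(t)$, and
\begin{equation}\label{KJ}
\|K(t)\|+\big\|J(t)+(8\pi t)^{-\frac12}\langle\psi,\cdot\rangle\big\|\lesssim\kappa_0(t)\;,\qquad\|J(t)\|+t\|J'(t)\|\lesssim t^{-\frac12}\;.
\end{equation}
\end{proposition}

In particular,
\begin{equation}\label{incr}
\Delta=\int_s^t\!\rmd s'\,J(t-s')f(s')+\int_0^s\!\rmd s'\,\big[J(h+s-s')-J(s-s')\big]f(s')\;,
\end{equation}
where $\|J(h+\tau)-J(\tau)\|\lesssim\tau^{-1/2}\wedge h\tau^{-3/2}$.

The term $F_3$ cannot be estimated using only the size of $\dot\zeta$, so we integrate by parts.

\begin{lemma}\label{ibp}
Let $\Phi(z)=S_zm-m-zm'$. Then
\begin{equation}\label{F3}
F_3(t)=G_t\Phi(\zeta(t))-\int_0^t\!\rmd s\;AG_h\Phi(\Delta)\;.
\end{equation}
Furthermore, for $z,z'\in\bb R$, $\tau>0$ and $j=0,1$,
\begin{align}
\|A^jG_\tau(\Phi(z)-\Phi(z'))\|_\infty&\lesssim(1+\tau)^{-1-j}\,|z-z'|\,(|z|+|z'|)\;,\label{Phi}\\
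\|(S_z-S_{z'})\partial^2G_\tau(q\varphi)\|_\infty&\lesssim\rho(\tau)^{-4}\,|z-z'|\,\|\varphi\|_*\;.\label{loc}
\end{align}
\end{lemma}

\begin{proof}
We have $\Phi(0)=0$ and $\Phi'(z)=(S_z-1)m'$. Hence
\[
\frac{\rmd}{\rmd s}G_h\Phi(\Delta)=-AG_h\Phi(\Delta)-\dot\zeta(s)(S_\Delta-1)G_hm'\;,
\]
and integration gives \eqref{F3}. Next, $\Phi''(z)=S_zm''$. By Lemma \ref{kernel}, $\|A^jG_\tau m''\|_\infty\lesssim(1+\tau)^{-1-j}$: put all derivatives on $m$ if $\tau\le1$, and use $m'\in L_1$ if $\tau>1$. This proves \eqref{Phi}. The left side of \eqref{loc} is at most $|z-z'|\,\|\partial^3G_\tau\|_\infty\|q\varphi\|_1$.
\end{proof}

\section{Stability of $m$}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\Lambda=\log\mc T$ and $y=C\sqrt{\epsilon\Lambda}$. We work on the event $\{\sup_{t\le\mc T}\|Y(t)\|_\infty\le y\}$, which has the required probability by Proposition \ref{supY}. The function
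\[
\delta(t)=\sup_{s\le t}\|v(s)\|_\infty+\sup_{s'<s\le t}\frac{|\zeta(s)-\zeta(s')|}{\sqrt{s-s'}}
\]
is continuous and nondecreasing, and $\delta(0)=0$. Suppose that $t\le\mc T$ and $\delta=\delta(t)\le\frac12$. By Lemmas \ref{kernel} and \ref{ibp},
\begin{gather*}
\|F_1(t)\|_\infty\lesssim\delta^2\int_0^t\frac{\rmd h}{\rho(h)^2}\;,\qquad\|F_2(t)\|_\infty\lesssim\delta^2\int_0^t\frac{\sqrt h\,\rmd h}{\rho(h)^4}\;,\\
\|F_3(t)\|_\infty\lesssim\delta^2+\delta^2\int_0^t\frac{h\,\rmd h}{(1+h)^2}\;.
\end{gather*}
Since $Y^0+F_0=S_\zeta Y$, the quantity $\bar f=\sup_{s\le t}\|f(s)\|_\infty$ satisfies $\bar f\le y+C\Lambda\delta^2$. By \eqref{rep}--\eqref{incr},
\begin{equation}\label{two}
\|v(t)\|_\infty\lesssim\Lambda\bar f\;,\qquad|\Delta|\lesssim\sqrt h\,\bar f\;.
\end{equation}
Thus, for a constant $C_1$,
\[
\delta\le C_1\Lambda y+C_1\Lambda^2\delta^2\;.
\]
Now $\Lambda^3y\lesssim\epsilon^{(1-7\nu)/2}\to0$. For small $\epsilon$ we therefore have $2C_1\Lambda y<\frac12$, and the last inequality excludes the value $\delta=2C_1\Lambda y$. By continuity, $\delta(\mc T)\le2C_1\Lambda y$. It follows that $\bar f\le y+C\Lambda^3y^2\le2y$. The theorem now follows from \eqref{two} and Proposition \ref{exist}.
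\end{proof}

\section{The reflection coupling}\label{s6}

Fix $T\ge1$ and $0<\gamma\le2\beta$, and let $T_\epsilon=T\epsilon^{-\gamma}$. All times in this section belong to $[0,T_\epsilon]$. Set
\[
\alpha_*=\frac14\ \text{ if $a$ is even}\;,\qquad\alpha_*=\frac14\wedge n\Big(\frac\beta\gamma-\frac12\Big)\ \text{ otherwise}\;.
\]
Let $w(x)=\exp(|x|/\sqrt{T_\epsilon})$, and let $C_w$ be the space of continuous functions with $\|\varphi\|_w=\sup|\varphi|/w<\infty$. Then $\|\varphi\|_*\le\|\varphi\|_w\le\|\varphi\|_\infty$. Writing $\check a(x)=a(-x)$, we get from \eqref{asym}
\begin{equation}\label{theta}
\theta:=\|a_\epsilon-\check a_\epsilon\|_w\lesssim T_\epsilon^{-\alpha_*}\;.
\end{equation}
By Lemma \ref{kernel}, for $\tau\le T_\epsilon$ and $p=1,2$,
\begin{equation}\label{wG}
\|w\,\partial^jG_\tau(x-\cdot)\|_p\lesssim w(x)\,\rho(\tau)^{-j-1+1/p}\;.
\end{equation}

We use the notation of stochastic domination from \cite{EKY}. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\epsilon^D)$ for every $D$. We write $X\prec y$ if, for every $\eta>0$, $X\le\epsilon^{-\eta}y$ w.o.p. When $X$ and $y$ depend on parameters, the probability bound must be uniform in them. The relation is preserved by products, and by sums and maxima of polynomially many terms, and it absorbs powers of $\log\epsilon^{-1}$. We shall use three further rules, in which $y$ is deterministic.
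\begin{itemize}
\item[(R1)] If $X_s\prec y_s$ and $\sup_sX_s/y_s\prec\epsilon^{-C}$, then $\int X_s\,\rmd s\prec\int y_s\,\rmd s$. Indeed, by Markov's inequality, w.o.p. the set $\{s:X_s>\epsilon^{-\eta}y_s\}$ has mass at most $\epsilon^{C+1}$ under the probability proportional to $y_s\,\rmd s$.
\item[(R2)] If $\|\varphi\|_\infty+[\varphi]\prec1$ and $|\varphi(x)|\prec y\,w(x)$ for each $x$, with $y\ge\epsilon^C$, then $\|\varphi\|_w\prec y$. To see this, use a grid of polynomially small mesh in $|x|\le\epsilon^{-1}\sqrt{T_\epsilon}$. Outside this interval, $w\ge\rme^{1/\epsilon}$.
\item[(R3)] If $X\le C$, $X\prec y$ and $y\ge\epsilon^C$, then $\|X\|_{L_p(\bb P)}\le C_{p,\eta}\epsilon^{-\eta}y$ for all $p,\eta$. Conversely, such moment bounds imply $X\prec y$.
\end{itemize}

Proposition \ref{supY} and the proof of Theorem \ref{t1}, with $\mc T=T_\epsilon\vee\epsilon^{-1}$, show that \eqref{rep} holds on $[0,T_\epsilon]$ w.o.p., and that
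\begin{equation}\label{apriori}
\sup_t\big(\|v(t)\|_\infty+\|f(t)\|_\infty+\|Y^0(t)\|_\infty\big)+\sup_{s<t}\frac{|\Delta|}{\sqrt h}\prec\sqrt\epsilon\;.
\end{equation}
This supplies the crude bound needed in every application of (R1) below. It also shows that w.o.p. $w(\Delta)\le\rme$ for all $s,t$, so that the shifts are harmless in \eqref{wG}.

\subsection{Construction of the coupling}

Let $\check{\mc W}$ be the image of $\mc W$ under $y\mapsto-y$. Since $m$ is odd, $(\mc Rv,-\zeta)$ solves \eqref{frame} with cut-off $\check a$ and noise $\check{\mc W}$. For this solution the fields $Y,Y^0,F_i,f,N(v)$ are replaced by their images under $\mc R$, as one checks from their definitions.

For a deterministic time $\sigma$, let $\mc W^\sigma$ be the white noise that equals $\check{\mc W}$ on $[0,\sigma]$ and $\mc W$ afterwards. Let $(v^\sigma,\zeta^\sigma)$ solve \eqref{frame} with cut-off $\check a$ and noise $\mc W^\sigma$. A superscript $\sigma$ marks the objects built from this solution; for example, $\Delta^\sigma=\zeta^\sigma(t)-\zeta^\sigma(s)$. They too satisfy \eqref{rep} w.o.p., with the same $K$ and $J$, and they obey \eqref{apriori}.

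Let $U$ be one of $f$, $F$, $N(v)$. The noises $\mc W^\sigma$ and $\check{\mc W}$ agree up to time $\sigma$, and their later increments have the same law and are independent of $\mf F_\sigma$. Therefore
\begin{equation}\label{sym}
\begin{gathered}
U^\sigma=\mc RU\ \text{ and }\ \zeta^\sigma=-\zeta\ \text{ on }[0,\sigma]\;,\\
U^\sigma(t)\text{ and }\mc RU(t)\text{ have the same conditional law given }\mf F_\sigma\;.
\end{gathered}
\end{equation}

In the next three lemmas, $\alpha\in[0,\alpha_*]$ is fixed and $\omega(\tau)=(1+\tau_+)^{-\alpha}$.

\begin{lemma}\label{aver}
Let $U\in\{f,F,N(v)\}$ and $b\in\{\sqrt\epsilon,\epsilon\}$. Assume that, uniformly in $t$ and $\sigma$,
\begin{equation}\label{hypU}
\|U(t)-U^\sigma(t)\|_w\prec b\,\omega(t-\sigma)\;.
\end{equation}
Let $\ell(\tau)\in C_w^*$ be deterministic and piecewise continuous in $\tau$, with $\|\ell(\tau)\|\le\kappa(\tau)$ for a nonincreasing integrable function $\kappa$. Then, uniformly in $t,\sigma,\ell,\kappa$,
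\[
\Big|\int_0^t\!\rmd s\;\ell(t-s)\big(U(s)-U^\sigma(s)\big)\Big|\prec b\int_0^t\!\rmd\tau\,\kappa(\tau)\,\omega\big(\tau+(t-\sigma)_+\big)\;.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $I$ be an interval and let $\ell_s$ be deterministic functionals of norm at most one. We claim that
\begin{equation}\label{sew}
\Big|\int_I\!\rmd s\;\ell_s\big(U(s)-\mc RU(s)\big)\Big|\prec b\,|I|\,\omega(|I|)\;.
\end{equation}
Put $\xi(s)=\chi\big(\ell_s(U(s)-\mc RU(s))\big)$, and define $\xi^\sigma$ in the same way from $U^\sigma$. By \eqref{apriori}, w.o.p. the truncation is inactive for all $s$. By \eqref{sym}, $\xi^\sigma(s)$ and $-\xi(s)$ have the same conditional law given $\mf F_\sigma$. Hence
\[
2\,\bb E[\xi(s)\,|\,\mf F_\sigma]=\bb E[\xi(s)-\xi^\sigma(s)\,|\,\mf F_\sigma]\;,
\]
and $|\xi(s)-\xi^\sigma(s)|\le2\wedge2\|U(s)-U^\sigma(s)\|_w$. For an interval $I'$ set $E(I')=\bb E[\int_{I'}\xi\,|\,\mf F_{\inf I'}]$. By \eqref{hypU} and (R3),
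\[
\|E(I')\|_{L_p(\bb P)}\le C_{p,\eta}\,\epsilon^{-\eta}\,b\,|I'|\,\omega(|I'|)\;.
\]

Let $E_j$ be the sum of $E(I')$ over the $2^j$ dyadic subintervals of $I$ of generation $j$. Then $\int_I\xi-E_j$ is a sum of $2^j$ martingale differences bounded by $2^{1-j}|I|$, so $E_j\to\int_I\xi$ in $L_p(\bb P)$. Likewise, $E_{j+1}-E_j$ is the sum of the $2^j$ martingale differences $E(I'_1)+E(I'_2)-E(I')$, where $I_1',I_2'$ are the halves of $I'$. Burkholder's inequality and the bound $\omega(2^{-j}\tau)\le2^{j\alpha}\omega(\tau)$ give, for $p\ge2$,
\[
\|E_{j+1}-E_j\|_{L_p(\bb P)}\le C_{p,\eta}\,\epsilon^{-\eta}\,b\,2^{-j(\frac12-\alpha)}|I|\,\omega(|I|)\;.
\]
This is summable because $\alpha\le\frac14$, and \eqref{sew} follows.

\emph{Step 2.} If $\sigma>t$, then $U^\sigma=U^t$ on $[0,t]$. So we may assume $d=t-\sigma\ge0$. For $h=t-s\le1$ we have $\omega(s-\sigma)\lesssim\omega(h+d)$, and this part of the integral is bounded by \eqref{hypU} and (R1).

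Divide the rest of $[0,t]$ into the $O(\log T_\epsilon)$ blocks $I_i=\{s\ge0:2^i<t-s\le2^{i+1}\}$, $i\ge0$. If $I_i$ meets $[0,\sigma]$, then $d\le2^{i+1}$. By \eqref{sym} and \eqref{sew}, the contribution of $I_i\cap[0,\sigma]$ is then
\[
\prec b\,\kappa(2^i)\,2^i\,\omega(2^i+d)\;.
\]
The same bound holds for $I_i\cap[\sigma,t]$ by \eqref{hypU} and (R1). Indeed, this set is empty unless $2^i\le d$. If $2^{i+2}\le d$, then $s-\sigma\ge d/2$ on it. In the remaining case, use $\int_0^d\omega\lesssim d\,\omega(d)$. Finally,
\[
\kappa(2^i)\,2^i\,\omega(2^i+d)\le2\int_{2^{i-1}}^{2^i}\!\rmd\tau\,\kappa(\tau)\,\omega(\tau+d)\;,
\]
and we sum over $i$.
\end{proof}

\subsection{Improving the rate}

We say that $(H_\alpha)$ holds if, uniformly in $t$ and $\sigma$,
\[
\|f(t)-f^\sigma(t)\|_w\prec\sqrt\epsilon\,(1+(t-\sigma)_+)^{-\alpha}\;.
\]
By \eqref{apriori}, $(H_0)$ holds.

\begin{lemma}\label{cons}
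Assume $(H_\alpha)$. Then, uniformly in $\sigma$ and $s\le t$,
\begin{align}
\|v(t)-v^\sigma(t)\|_w&\prec\sqrt\epsilon\,\omega(t-\sigma)\;,\label{dv}\\
|\Delta-\Delta^\sigma|&\prec\sqrt{\epsilon h}\;\omega(t-\sigma)\;,\label{dz}\\
|\Delta|+|\Delta^\sigma|&\prec\sqrt{\epsilon h}\;\omega(h)\;.\label{z}
\end{align}
\end{lemma}

\begin{proof}
Subtract the representations \eqref{rep} of $v$ and $v^\sigma$. For each $x$, apply Lemma \ref{aver} with $U=f$ and $\ell(\tau)\varphi=(K(\tau)\varphi)(x)$. Since $\int_0^{T_\epsilon}\kappa_0\prec1$, the integral term is $\prec\sqrt\epsilon\,\omega(t-\sigma)$ at $x$. Its $C^1_b$ norm is $\prec1$ by \eqref{KJ} and \eqref{apriori}. Hence (R2) gives \eqref{dv}.

Next, apply Lemma \ref{aver} to the two integrals in \eqref{incr}, at times $t$ and $s$ respectively. With $c=(s-\sigma)_+\le(t-\sigma)_+$ we obtain
\[
|\Delta-\Delta^\sigma|\prec\sqrt\epsilon\int_0^\infty\!\rmd\tau\,\big(\tau^{-\frac12}\wedge h\tau^{-\frac32}\big)\,\omega(\tau+c)\lesssim\sqrt{\epsilon h}\;\omega(h+c)\;.
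\]
In the last step we used $\omega(\tau+c)\le(h/\tau)^\alpha\omega(h+c)$ for $\tau\le h$. Since $h+c\ge t-\sigma$, this proves \eqref{dz}. It also gives $|\Delta-\Delta^\sigma|\prec\sqrt{\epsilon h}\,\omega(h)$ for every $\sigma$. Taking $\sigma=t$, for which $\Delta^\sigma=-\Delta$, we bound $|\Delta|$, and \eqref{z} follows.
\end{proof}

The next lemma gains a factor $\sqrt\epsilon$ over $(H_\alpha)$.

\begin{lemma}\label{gain}
Assume $(H_\alpha)$. Then $\|F(t)-F^\sigma(t)\|_w\prec\epsilon\,\omega(t-\sigma)$, uniformly in $t$ and $\sigma$.
\end{lemma}

\begin{proof}
We may assume $d=t-\sigma\ge0$. We use Lemma \ref{cons}, \eqref{apriori} and (R1) repeatedly, together with the inequality $\omega(h)\,\omega(s-\sigma)\le\omega(d)$.

\emph{The term $F_1$.} Put $\mc N=N(v)-N(v^\sigma)$. By \eqref{dv}, $\|\mc N(s)\|_w\prec\epsilon\,\omega(s-\sigma)$, so \eqref{hypU} holds for $U=N(v)$ and $b=\epsilon$. Write
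\[
F_1-F_1^\sigma=\int_0^t\!\rmd s\,\Big[\partial^2G_h\mc N+(S_\Delta-1)\partial^2G_h\mc N+(S_\Delta-S_{\Delta^\sigma})\partial^2G_hN(v^\sigma)\Big]\;.
\]
To the first term apply Lemma \ref{aver} with $\ell(\tau)\varphi=(\partial^2G_\tau\varphi)(x)/w(x)$. By \eqref{wG} we may take $\kappa=C\rho^{-2}$, whose integral is $\prec1$. The $C_b^1$ norm of this term is $\prec1$, because $\rho^{-3}$ is integrable. By (R2), its $C_w$ norm is $\prec\epsilon\,\omega(d)$. By \eqref{wG}, w.o.p. the other two terms have norm at most
\[
C\int_0^t\frac{\rmd s}{\rho(h)^3}\Big(|\Delta|\,\|\mc N(s)\|_w+|\Delta-\Delta^\sigma|\,\|v^\sigma(s)\|_\infty^2\Big)\prec\epsilon^{\frac32}\omega(d)\int_0^t\frac{\sqrt h\,\rmd h}{\rho(h)^3}\;,
\]
and the last integral is $\prec1$.

\emph{The terms $F_2$ and $F_3$.} By \eqref{loc},
\[
\|F_2-F_2^\sigma\|_\infty\lesssim\int_0^t\frac{\rmd s}{\rho(h)^4}\Big(|\Delta|\,\|v(s)-v^\sigma(s)\|_w+|\Delta-\Delta^\sigma|\,\|v^\sigma(s)\|_\infty\Big)\prec\epsilon\,\omega(d)\;.
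\]
By \eqref{F3} and \eqref{Phi},
\[
\|F_3-F_3^\sigma\|_\infty\prec\epsilon\,\omega(d)\Big(\frac t{1+t}+\int_0^t\frac{h\,\rmd h}{(1+h)^2}\Big)\prec\epsilon\,\omega(d)\;.
\]

\emph{The term $F_0$.} Substituting $\zeta(t)$ into \eqref{Ymov} would make the integrand anticipating. We therefore first take deterministic $x,z,z'$ and set
\[
M(x,z,z')=Y(x+z,t)-Y^0(x,t)-Y^\sigma(x+z',t)+Y^{0,\sigma}(x,t)\;.
\]
This is an It\^o integral with respect to $\mc W$ over $[0,t]$. Let $Q(x,z,z')$ be the $L_2(\rmd y\,\rmd s)$ norm of its integrand, so that $Q\le C$. The exponential martingale inequality gives
\[
\bb P(|M|>\lambda,\ Q\le R)\le2\rme^{-\lambda^2/2R^2}\;.
\]
Summing over dyadic values of $R$, we find $|M|\prec Q+\epsilon^D$ for every $D$.

This bound holds simultaneously on a grid of polynomially small mesh in the region $|x|\le\epsilon^{-1}\sqrt{T_\epsilon}$, $|z|,|z'|\le T_\epsilon$. It then extends to the whole region by continuity. Indeed, Proposition \ref{supY} controls the H\"older seminorm of each of the four fields in $M$. Also, $Q$ is H\"older continuous with a deterministic constant, since
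\begin{equation}\label{hol}
\int_0^\infty\!\rmd\tau\,\|(S_z-1)\partial G_\tau\|_2^2=\frac1{2\pi}\int\!\rmd k\,\frac{|\rme^{\rmi kz}-1|^2}{4+k^2}\lesssim|z|\;.
\end{equation}
As $|\dot\zeta|,|\dot\zeta^\sigma|\le1$, we may now substitute $z=\zeta(t)$ and $z'=\zeta^\sigma(t)$, for which $M=(F_0-F_0^\sigma)(x,t)$. Values of $x$ outside the region are negligible, as in (R2). It remains to show that, for this choice, $\sup_xQ/w(x)\prec\epsilon\,\omega(d)$.

Define
\[
\Gamma_s(y)=\partial G_h(x+\Delta-y)\,a_\epsilon(y+\zeta(s))-\partial G_h(x-y)\,a_\epsilon(y)\;,
\]
and define $\Gamma_s^\sigma$ likewise, with $\Delta^\sigma,\zeta^\sigma,\check a$. The two noises coincide after time $\sigma$, so
\[
Q^2\le2\epsilon\int_0^\sigma\!\rmd s\,\big(\|\Gamma_s\|_2^2+\|\Gamma_s^\sigma\|_2^2\big)+\epsilon\int_\sigma^t\!\rmd s\,\|\Gamma_s-\Gamma_s^\sigma\|_2^2\;.
\]
Let $e(s)=\epsilon^\beta(|\zeta(s)|+|\zeta^\sigma(s)|)$; it controls the error made by removing the shifts from the cut-offs. By \eqref{z} and $\gamma\le2\beta$,
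\[
e(s)\prec\epsilon^\beta\sqrt{\epsilon T_\epsilon}\;\omega(T_\epsilon)\lesssim\sqrt\epsilon\,\omega(d)\;.
\]
By Lemma \ref{kernel}, \eqref{theta} and \eqref{wG}, w.o.p. we have, for all $x$ and $s$,
\begin{align*}
\|\Gamma_s\|_2+\|\Gamma_s^\sigma\|_2&\lesssim\big(|\Delta|+|\Delta^\sigma|\big)\rho(h)^{-\frac52}+e(s)\rho(h)^{-\frac32}\;,\\
\|\Gamma_s-\Gamma_s^\sigma\|_2&\lesssim\big(|\Delta-\Delta^\sigma|+\theta\,w(x)|\Delta^\sigma|\big)\rho(h)^{-\frac52}+e(s)\rho(h)^{-\frac32}\;.
\end{align*}
For $s\le\sigma$ we use the first line, \eqref{z} and $h\ge d$. For $s>\sigma$ we use the second line, \eqref{dz}, \eqref{z} and $\theta\lesssim\omega(d)$. The result is
\[
\sup_x\frac{Q^2}{w(x)^2}\prec\epsilon^2\omega(d)^2\int_0^\infty\!\rmd h\,\big(h\rho(h)^{-5}+\rho(h)^{-3}\big)\;.
\]
The integral is finite, which completes the proof.
\end{proof}

Define the Gaussian process
\begin{equation}\label{Z}
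Z(t)=-\int_0^t\!\rmd s\,\frac{\langle\psi,Y^0(s)\rangle}{\sqrt{8\pi(t-s)}}\;.
\end{equation}

\begin{proposition}\label{approx}
We have $\;\sup_{t\le T_\epsilon}|\zeta(t)-Z(t)|\prec\sqrt\epsilon+\epsilon\,T_\epsilon^{\frac12-\alpha_*}$.
\end{proposition}

\begin{proof}
Let $d=(t-\sigma)_+$. By \eqref{theta} and \eqref{wG}, the centered Gaussian variable $Y^0(x,t)-Y^{0,\sigma}(x,t)$ has variance at most
\[
C\epsilon\int_d^\infty\frac{\rmd h}{\rho(h)^3}+C\epsilon\,\theta^2w(x)^2\lesssim\epsilon\,(1+d)^{-2\alpha_*}w(x)^2\;.
\]
By (R2), $\|Y^0(t)-Y^{0,\sigma}(t)\|_w\prec\sqrt\epsilon\,(1+d)^{-\alpha_*}$. If $(H_\alpha)$ holds for some $\alpha\le\alpha_*$, Lemma \ref{gain} therefore gives
\[
\|f(t)-f^\sigma(t)\|_w\prec\sqrt\epsilon\,(1+d)^{-\alpha_*}+\epsilon\,(1+d)^{-\alpha}\;.
\]
Since $\sqrt\epsilon\lesssim(1+d)^{-1/(2\gamma)}$, this is $(H_{\alpha'})$ with $\alpha'=\alpha_*\wedge(\alpha+\frac1{2\gamma})$. Starting from $(H_0)$, we reach $(H_{\alpha_*})$ in a number of steps independent of $\epsilon$. By Lemma \ref{gain}, \eqref{hypU} then holds with $U=F$, $b=\epsilon$ and $\alpha=\alpha_*$.

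Since $J\mc R=-J$, for $s\le t$ we have $2J(t-s)F(s)=J(t-s)(F(s)-F^t(s))$. Lemma \ref{aver} with $\sigma=t$ yields
\[
\Big|\int_0^t\!\rmd s\,J(t-s)F(s)\Big|\prec\epsilon\int_0^t\!\rmd\tau\,\tau^{-\frac12}(1+\tau)^{-\alpha_*}\lesssim\epsilon\,T_\epsilon^{\frac12-\alpha_*}\;.
\]
By \eqref{KJ} and \eqref{apriori}, $|\int_0^t\rmd s\,J(t-s)Y^0(s)-Z(t)|\prec\sqrt\epsilon$. Together with \eqref{rep}, this proves the bound at each fixed time, hence simultaneously at all integer times. By \eqref{apriori} and \eqref{Z}, the largest oscillation of $\zeta$ or $Z$ over a unit interval is $\prec\sqrt\epsilon$.
\end{proof}

\section{The process $Z$}\label{s7}

\begin{proposition}\label{limZ}
Let $0<\gamma\le2\beta$. Set $\bar a=1$ if $\gamma<2\beta$, and $\bar a=a$ if $\gamma=2\beta$. Then $\epsilon^{-\frac12+\frac\gamma4}Z(\epsilon^{-\gamma}\,\cdot)$ converges weakly in $C(\bb R_+)$ to
\[
t\mapsto-\int_0^t\!\!\int\sign(y)\,p_{t-s}(y)\,\bar a(y)\,\rmd\mc W_{y,s}\;.
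\]
\end{proposition}

\begin{proof}
Let $H(\cdot,\tau)=\int_0^\tau\rmd s\,(8\pi(\tau-s))^{-1/2}\,\partial G_s\psi$, with $H=0$ for $\tau<0$. Put $H_\epsilon(y,\tau)=\epsilon^{-\gamma/2}H(\epsilon^{-\gamma/2}y,\epsilon^{-\gamma}\tau)$. By the stochastic Fubini theorem and scaling, the rescaled process has the same law as
\[
Z_\epsilon(t)=\int_0^t\!\!\int H_\epsilon(y,t-s)\,a(\epsilon^{\beta-\frac\gamma2}y)\,\rmd\mc W_{y,s}\;.
\]
The transform $\int\!\!\int\rme^{-\rmi ky-\lambda\tau}H_\epsilon\,\rmd y\,\rmd\tau$ equals
\[
\frac1{\sqrt{8\lambda}}\,\frac{\rmi k\,\hat\psi(\epsilon^{\gamma/2}k)}{\lambda+2k^2+\frac12\epsilon^\gamma k^4}\;\longrightarrow\;\frac1{\sqrt{8\lambda}}\,\frac{4\rmi k}{\lambda+2k^2}\;.
\]
The limit is the transform of $-\sign(y)p_\tau(y)$, because $p_\tau(y)$ has Laplace transform $(8\lambda)^{-1/2}\rme^{-|y|\sqrt{\lambda/2}}$.

On the line $\mathrm{Re}\,\lambda=1$ the transforms are bounded by $C|\lambda|^{-1/2}|k|/(|\lambda|+k^2)$. The square of this bound has $k$-integral $C|\lambda|^{-3/2}$, which is integrable along the line. By Plancherel's theorem and dominated convergence, $H_\epsilon\to-\sign(y)p_\tau(y)$ in $L_2(\bb R\times[0,T])$ for every $T$. Since $a(\epsilon^{\beta-\gamma/2}y)\to\bar a(y)$ boundedly, the finite dimensional distributions converge.

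The same bound gives, for $s\le t\le T$ and $h=t-s$,
\[
\bb E\big(Z_\epsilon(t)-Z_\epsilon(s)\big)^2\le C_T\int_{\mathrm{Re}\,\lambda=1}|\rmd\lambda|\,\frac{|1-\rme^{-\lambda h}|^2}{|\lambda|^{3/2}}\le C_T\sqrt h\;.
\]
As $Z_\epsilon$ is Gaussian and $Z_\epsilon(0)=0$, this implies tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
In all cases $\gamma\le2\beta$; here we use that $\frac{4n\beta+2}{2n+1}<2\beta$. Fix $T\ge1$. W.o.p., $\zeta_\epsilon=\zeta$ on $[0,T_\epsilon]$. Proposition \ref{approx} gives
\[
\sup_{t\le T}\big|X_\epsilon(t)-\epsilon^{-\frac12+\frac\gamma4}Z(\epsilon^{-\gamma}t)\big|\prec\epsilon^{\frac\gamma4}+\epsilon^{\frac12-\frac\gamma4+\gamma\alpha_*}\;.
\]
If $\alpha_*=\frac14$, the last exponent equals $\frac12$. Otherwise it equals $\frac12-\frac\gamma4+n(\beta-\frac\gamma2)$, which is positive exactly when $\gamma<\frac{4n\beta+2}{2n+1}$. Hence $X_\epsilon$ has the limit given in Proposition \ref{limZ}. This proves (ii). For (i), note that, for $t\ge t'$,
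\[
\int_0^{t'}\!\rmd s\int\!\rmd y\;p_{t-s}(y)p_{t'-s}(y)=\int_0^{t'}\!\frac{\rmd s}{\sqrt{8\pi(t+t'-2s)}}=\frac{\sqrt{t+t'}-\sqrt{t-t'}}{\sqrt{8\pi}}\;.\qedhere
\]
\end{proof}

\appendix

\section{}\label{sA}

\subsection{Proof of Proposition \ref{supY}}

We use $|a_\epsilon|\le1$ and Plancherel's theorem. Space increments are bounded by \eqref{hol}. An increment over a time $h$ has variance at most
\[
C\epsilon\int\!\rmd k\,\frac{1\wedge h\mu(k)}{4+k^2}\lesssim\epsilon h^{\frac14}\;.
\]
Let $\mc Q$ be a unit square in $\bb R\times[0,\mc T+1]$ whose projection on the $x$-axis is at distance $d\ge0$ from $[-\epsilon^{-\beta},\epsilon^{-\beta}]$. By Lemma \ref{kernel}, on $\mc Q$,
\[
\bb E\,Y(x,t)^2\lesssim\epsilon\int_0^t\!\rmd s\,\rho(s)^{-3}\rme^{-6d/\rho(s)}\lesssim\epsilon\,\rme^{-4d/\sqrt{\mc T}}\;.
\]
Taking the geometric mean of these bounds, we get on $\mc Q$
\[
\bb E\big(Y(x,t)-Y(x',t')\big)^2\lesssim\epsilon\,\rme^{-2d/\sqrt{\mc T}}\big(|x-x'|^{\frac12}+|t-t'|^{\frac18}\big)\;.
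\]
Let $\|Y\|_{\mc Q}$ be the sum of the supremum of $|Y|$ and its spatial $\frac15$-H\"older seminorm on $\mc Q$. Kolmogorov's criterion and Gaussian concentration give
\[
\bb P\big(\|Y\|_{\mc Q}>\lambda\sqrt\epsilon\big)\le C\exp\big(-c\lambda^2\rme^{2d/\sqrt{\mc T}}\big)\;.
\]
For $\lambda\ge1$, the sum over a tiling by unit squares is at most $C\mc T(\epsilon^{-\beta}+\sqrt{\mc T})\rme^{-c\lambda^2}$. As $\epsilon^{-\beta}\le\mc T^\beta$, it suffices to take for $\lambda$ a large multiple of $\sqrt{\log\mc T}$. The same tail bound and the Borel-Cantelli lemma show that $Y$ vanishes as $|x|\to\infty$, locally uniformly in time. \qed

\subsection{Proof of Proposition \ref{lin}}

We use complex valued functions. Let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\frac{3\pi}4\}$, and let $R_\lambda=(\lambda-A)^{-1}$ be the Fourier multiplier $(\lambda+\mu(k))^{-1}$. On $\Sigma$ we have $|\lambda+\mu(k)|\ge c(|\lambda|+\mu(k))$. For $\varphi\in\mc X$, the $L_1$, $L_2$ and $L_\infty$ norms of $q\varphi$ are at most $C\|\varphi\|_*$. By the Cauchy-Schwarz inequality in $k$, the operator $R_\lambda\mc B\colon\mc X\to C_b^1$ is bounded and analytic in $\lambda$, with
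\begin{equation}\label{large}
\|R_\lambda\mc B\|\lesssim\Big\|\frac{(1+|k|)^3}{|\lambda|+\mu(k)}\Big\|_2\lesssim|\lambda|^{-\frac18}\qquad\text{for }|\lambda|\ge1\;.
\end{equation}
The embedding $C_b^1\subset\mc X$ is compact, so $R_\lambda\mc B$ is compact on $\mc X$.

\emph{Invertibility.} Let $\lambda\in\Sigma$ and $v=R_\lambda\mc Bv$, and put $z=\langle v,m'\rangle$. Since $R_\lambda\partial^2$ gains two derivatives, $v$ belongs to every Sobolev space $H^j$, and $\lambda v=\partial^2Lv-zm'$. Then $\tilde v=v+\frac z\lambda m'$ solves $\lambda\tilde v=\partial^2L\tilde v$. Pairing with the conjugate of $L\tilde v$ gives
\[
\lambda\int\tilde v\,\overline{L\tilde v}=-\|\partial L\tilde v\|_2^2\;.
\]
We have $L\ge0$, because $Lm'=0$ and $m'>0$. As $\lambda\notin(-\infty,0]$, both sides must vanish, and so $\tilde v=0$. Thus $v=-\frac z\lambda m'$ and $z=-\frac{4z}{3\lambda}$, which forces $z=0$ and $v=0$. By the Fredholm alternative, $1-R_\lambda\mc B$ is invertible on $\mc X$.

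Given $f\in\mc X$, let $v=(1-R_\lambda\mc B)^{-1}f$ and $z=\langle v,m'\rangle$. Define
\[
\hat K(\lambda)f=v-f\;,\qquad\hat J(\lambda)f=-z/\lambda\;.
\]
Both are analytic on $\Sigma$, and $\hat J\mc R=-\hat J$. We claim that on $\Sigma$
\begin{equation}\label{hat}
\|\hat K(\lambda)\|_{\mc X\to C_b^1}+\big\|\hat J(\lambda)+(8\lambda)^{-\frac12}\langle\psi,\cdot\rangle\big\|\lesssim(1+|\lambda|)^{-\frac18}\;,\qquad\|\hat J(\lambda)\|\lesssim|\lambda|^{-\frac12}\;.
\end{equation}
For large $|\lambda|$ this follows from \eqref{large}, and on compact subsets of $\Sigma$ from continuity.

\emph{Small $\lambda$.} Since $R_\lambda\partial^2=L_0^{-1}(\lambda R_\lambda-1)$, the equation for $v$ reads
\begin{equation}\label{small}
v+L_0^{-1}(qv)=f+\lambda L_0^{-1}R_\lambda(qv)-zR_\lambda m'\;.
\end{equation}
We have $\|R_\lambda\|_{L_1\to L_\infty}\lesssim|\lambda|^{-1/2}$, and $L_0^{-1}$ maps $L_\infty$ into $C_b^1$. Moreover,
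\[
\langle\psi,R_\lambda m'\rangle=\frac1{2\pi}\int\!\rmd k\,\frac{\hat\psi(k)\,\widehat{m'}(k)}{\lambda+\mu(k)}=\frac1{2\pi}\int\!\frac{8\,\rmd k}{\lambda+2k^2}+O(1)=\sqrt{\frac8\lambda}+O(1)\;,
\]
because $|\hat\psi(k)\widehat{m'}(k)-8|\lesssim k^2\wedge1$. Now pair \eqref{small} with $\psi$. The left side gives zero, since $\psi=L_0m'=-qm'$. Hence
\begin{equation}\label{solv}
z=\sqrt{\lambda/8}\,\langle\psi,f\rangle+O\big(|\lambda|\,(\|f\|_*+\|v\|_*)\big)\;.
\end{equation}

The operator $v\mapsto L_0^{-1}(qv)$ is compact on $\mc X$. If $v+L_0^{-1}(qv)=0$, then $v$ is a bounded solution of $Lv=0$, hence a multiple of $m'$. Therefore
\[
\|v\|_*\lesssim\|v+L_0^{-1}(qv)\|_*+|\langle v,m'\rangle|\qquad\text{for all }v\in\mc X\;.
\]
With \eqref{small} and \eqref{solv}, this gives $\|v\|_*\lesssim\|f\|_*+|\lambda|^{1/2}\|v\|_*$. So $\|v\|_*\lesssim\|f\|_*$ for small $|\lambda|$. Then \eqref{small} shows that $\|v-f\|_{C^1_b}\lesssim\|f\|_*$, and \eqref{solv} shows that $\hat J(\lambda)f=-(8\lambda)^{-1/2}\langle\psi,f\rangle+O(\|f\|_*)$. This proves \eqref{hat}.

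\emph{Conclusion.} Define
\[
K(t)=\frac1{2\pi\rmi}\int_{\partial\Sigma}\!\rmd\lambda\;\rme^{\lambda t}\hat K(\lambda)\;,\qquad J(t)=\frac1{2\pi\rmi}\int_{\partial\Sigma}\!\rmd\lambda\;\rme^{\lambda t}\hat J(\lambda)\;,
\]
with $\partial\Sigma$ oriented upwards. On this contour $|\rme^{\lambda t}|=\rme^{-|\lambda|t/\sqrt2}$. The inverse Laplace transform of $(8\lambda)^{-1/2}$ is $(8\pi t)^{-1/2}$, so \eqref{hat} implies \eqref{KJ}. By Cauchy's theorem, $K$ and $J$ have Laplace transforms $\hat K$ and $\hat J$.

Finally, $\|G_t\mc B\|_{\mc X\to C_b}\lesssim1+t^{-3/4}$. Hence, for bounded $f$ extended by zero outside its time interval, the Volterra equation \eqref{volt} has a unique locally bounded solution, which grows at most exponentially. For large $\mathrm{Re}\,\lambda$, its Laplace transform satisfies $\hat v=\hat f+R_\lambda\mc B\hat v$, and $\hat\zeta=-\langle\hat v,m'\rangle/\lambda$. Uniqueness of Laplace transforms gives \eqref{rep}. \qed

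\end{document}
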